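\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Thx}{Theorem}
\renewcommand{\theThx}{\Alph{Thx}}
\newtheorem{Corx}[Thx]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]

\newcommand{\cf}{\mathscr{F}}
\newcommand{\cg}{\mathscr{G}}
\newcommand{\ch}{\mathscr{H}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\fec}{\cf_{\rm ec}}
\newcommand{\fvis}{\cf_{\rm vis}}
\newcommand{\finv}{\cf_{\rm inv}}
\newcommand{\Cinv}{\CC^{\rm inv}_{\cf}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
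\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfu}{\boldsymbol{u}}
\newcommand{\bfv}{\boldsymbol{v}}
\newcommand{\zero}{\boldsymbol{0}}
\DeclareMathOperator{\cor}{cor}

\begin{document}

\title{On arithmetic functions orthogonal to an arbitrary characteristic class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize, for every characteristic class $\cf$, the bounded arithmetic functions orthogonal to all topological systems whose visible measures lie in $\cf$. They are the functions satisfying the Veech condition with respect to $\cf\cap\fec$, the class of systems which belong to $\cf$ together with almost all their ergodic components. Kanigowski, Ku\l aga-Przymus, Lema\'nczyk and de la Rue proved this for $\cf=\fec$. We obtain it from an exact formula for the supremum of the correlations, valid for Ces\`aro averages, for logarithmic averages, and along every increasing F\o lner sequence of a countable amenable group. A second formula, valid along all F\o lner sequences, treats the systems whose invariant measures all lie in $\cf$. As corollaries, we determine the classes for which orthogonality is equivalent to the Veech condition for $\cf$ itself, and those for which it is equivalent to the strong MOMO property.
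\end{abstract}

\tableofcontents

\section{Introduction}

By a topological system we mean an action of a countable group by homeomorphisms of a compact metric space, and by a measure-theoretic system an action by automorphisms of a standard Borel probability space. The group is $\Z$ until we say otherwise. We often name a measure-theoretic system by its measure alone. The closed unit disc is denoted by $\D$, and bounded functions are normalized to take values in $\D$ when convenient.

\paragraph{Orthogonality and Furstenberg systems}
A bounded function $\bfu\colon\N\to\C$ is \emph{orthogonal} to a class $\CC$ of topological systems, written $\bfu\perp\CC$, if
\[
\frac1N\sum_{n\le N}f(T^nx)\bfu(n)\longrightarrow0
\]
whenever $(X,T)\in\CC$, $f\in C(X)$ and $x\in X$. Sarnak \cite{Sa} conjectured that the M\"obius function is orthogonal to the systems of zero entropy.

Let $V(x)$ be the set of weak$^*$ limit points of $\frac1N\sum_{n\le N}\delta_{T^nx}$. A measure lying in some $V(x)$ is called \emph{visible}. After an arbitrary extension to $\Z$, the function $\bfu$ becomes a point of the shift $(\D^{\Z},S)$, and the measures in $V(\bfu)$ are its \emph{Furstenberg systems}. We write $\pi_0$ for the zero coordinate on $\D^\Z$.

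\paragraph{Characteristic classes and the Veech condition}
A non-empty class $\cf$ of measure-theoretic systems is \emph{characteristic} if isomorphic copies, factors and countable joinings of its members are again members. Each system $\kappa$ has a largest factor in $\cf$, which we denote by $\ca_\cf(\kappa)$. Let $\CC_\cf$ consist of the topological systems with all visible measures in $\cf$. The sequences $(f(T^nx))$ observed in these systems are the \emph{$\cf$-sequences}. Let $\fec$ consist of the measure-theoretic systems with almost all ergodic components in $\cf$. One says that $\bfu$ satisfies the \emph{Veech condition} for $\cf$ if
\[
\E^\kappa\bigl(\pi_0\mid\ca_\cf(\kappa)\bigr)=0\quad\text{for all }\kappa\in V(\bfu).
\]
This framework is due to Kanigowski, Ku\l aga-Przymus, Lema\'nczyk and de la Rue. Their main theorem, whose zero entropy case settled a conjecture of Veech \cite{Ve}, reads as follows.

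\begin{Th}[{\cite[Theorem A]{KKLR}}]\label{t:old}
If $\cf=\fec$, then $\bfu\perp\CC_\cf$ is equivalent to the Veech condition for $\cf$.
\end{Th}

They also showed that the Veech condition is sufficient for every $\cf$, and asked whether it is always necessary. G\'orska, Lema\'nczyk and de la Rue found a class for which it is not \cite[Proposition F]{GLR}, and characterized orthogonality for the class of discrete spectrum systems \cite[Corollary G]{GLR}. Aaronson, Danilenko, Ku\l aga-Przymus and Lema\'nczyk \cite{ADKL} made Theorem~\ref{t:old} explicit for further classes with $\cf=\fec$. To our knowledge, no characterization of $\bfu\perp\CC_\cf$ for a general $\cf$ was available. Our main result provides one. Put
\[
\fvis:=\cf\cap\fec .
\]

\begin{Thx}\label{tA}
For every characteristic class $\cf$ and every bounded $\bfu\colon\N\to\C$,
\[
\bfu\perp\CC_\cf\iff\bfu\text{ satisfies the Veech condition for }\fvis.
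\]
\end{Thx}

The implication $\Leftarrow$ is a small variation on \cite[Theorem B]{KKLR}; the new part is $\Rightarrow$. In Theorem~\ref{t:old}, that direction passes through the \emph{strong $\bfu$-MOMO property} of \cite{AKLR}. A system $(X,T)$ has this property if
\[
\frac1{b_K}\sum_{k<K}\Bigl\|\sum_{b_k\le n<b_{k+1}}\bfu(n)\,f\circ T^n\Bigr\|_{C(X)}\longrightarrow0
\]
for all $f\in C(X)$ and all increasing $(b_k)\subset\N$ with $b_{k+1}-b_k\to\infty$. Question~1 of \cite{KKLR} asks whether $\bfu\perp\CC_\cf$ always implies this property throughout $\CC_\cf$. For each of the two questions, we find exactly the classes with a positive answer.

\begin{Corx}\label{cB}
Let $\cf$ be a characteristic class.
\begin{enumerate}[(i)]
\item $\fvis$ is the only characteristic class whose Veech condition is equivalent to $\bfu\perp\CC_\cf$ for all $\bfu$. In particular, the conclusion of Theorem~\ref{t:old} holds for all $\bfu$ if and only if $\cf\subset\fec$.
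\item All systems in $\CC_\cf$ have the strong $\bfu$-MOMO property if and only if $\bfu$ satisfies the Veech condition for $\fec$. This is equivalent to $\bfu\perp\CC_\cf$ for all $\bfu$ if and only if $\fec\subset\cf$.
\end{enumerate}
\end{Corx}

For instance, the conclusion of Theorem~\ref{t:old} holds for the characteristic class $\cf$ generated by any family of ergodic systems, because $\fec$ is then a characteristic class containing the generators.

\paragraph{The size of correlations. Amenable groups}
Theorem~\ref{tA} follows from an identity which holds in a wider setting. Let $G$ be a countably infinite amenable group.

\begin{Def}\label{d:method}
An \emph{averaging method} is a sequence $(m_N)$ of finitely supported probability measures on $G$ such that
\[
\eta_N(h):=\sum_{g\in G}|m_N(hg)-m_N(g)|\longrightarrow0\quad\text{for each }h\in G.
\]
It is \emph{monotone} if $m_N=\omega\mathbf 1_{\Phi_N}/\sum_{g\in\Phi_N}\omega(g)$, where $\Phi_1\subset\Phi_2\subset\cdots$ are finite sets and $\omega\colon G\to(0,\infty)$ satisfies $L_g:=\sup_s\omega(sg)/\omega(s)<\infty$ for each $g$.
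\end{Def}

Every left F\o lner sequence defines an averaging method, which is monotone if the sequence increases. Ces\`aro averages on $\Z$ are monotone. So are logarithmic averages, with $\omega(n)=1/\max(1,|n|)$.

Once a method is fixed, $V(x)$ denotes the set of limit points of
\[
\ce_N(x):=\sum_gm_N(g)\,\delta_{T_gx}.
\]
Visible measures, the class $\CC_\cf$, Furstenberg systems and orthogonality then all refer to this method. The shift on $\D^G$ is $(S_gz)(h)=z(hg)$, and $\pi_0(z)=z(1_G)$. For $\bfu\in\D^G$ set
\[
\cor(\bfu,\CC):=\sup\ \limsup_{N\to\infty}\Bigl|\sum_gm_N(g)f(T_gx)\bfu(g)\Bigr|,
\]
where the supremum is over $(X,T)\in\CC$, $x\in X$ and continuous $f\colon X\to\D$.

We also consider the class $\Cinv\subset\CC_\cf$ of topological systems with \emph{all} invariant measures in $\cf$, which is the class studied in \cite{ADKL}. If $E$ is a Borel set of ergodic measures, a \emph{mixture} of $E$ is a measure $\int\lambda\,dQ(\lambda)$, where $Q$ is any Borel probability on $E$. Let $\finv$ consist of the systems having a Borel set $E$ of ergodic components, of full measure, all of whose mixtures are in $\cf$. Clearly $\finv\subset\fvis$.

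\begin{Thx}\label{tC}
Let $\cf$ be a characteristic class of $G$-actions and let $\bfu\in\D^G$.
\begin{enumerate}[(i)]
\item For every monotone averaging method,
\[
\cor(\bfu,\CC_\cf)=\sup_{\kappa\in V(\bfu)}\bigl\|\E^\kappa(\pi_0\mid\ca_{\fvis}(\kappa))\bigr\|_{L^1(\kappa)}.
\]
\item For every averaging method,
\[
\cor(\bfu,\Cinv)=\sup_{\kappa\in V(\bfu)}\bigl\|\E^\kappa(\pi_0\mid\ca_{\finv}(\kappa))\bigr\|_{L^1(\kappa)}.
\]
\end{enumerate}
\end{Thx}

If $\cf=\fec$, then $\finv=\cf$ and $\Cinv=\CC_\cf$. So (ii) extends Theorem~\ref{t:old} to all F\o lner sequences in all countably infinite amenable groups. For the zero entropy class, the variational principle (see \cite{KL}) turns this into the following form of Veech's conjecture.

\begin{Cor}
Along any F\o lner sequence, $\bfu\in\D^G$ is orthogonal to all $G$-actions of zero topological entropy if and only if, in each of its Furstenberg systems, $\pi_0$ has zero conditional expectation on the Pinsker factor.
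\end{Cor}

The two parts of Theorem~\ref{tC} are different statements, and monotonicity cannot be omitted from (i).

\begin{Prop}\label{p:example}
There is a characteristic class $\cf$ of $\Z$-actions with the following properties.
\begin{enumerate}[(i)]
\item For Ces\`aro averages, some $\bfu$ is orthogonal to $\Cinv$ but not to $\CC_\cf$.
\item For some F\o lner sequence of intervals, some $\bfu$ is orthogonal to $\CC_\cf$ but fails the Veech condition for $\fvis$.
\end{enumerate}
\end{Prop}

\paragraph{Decomposition of generic functions}
We return to Ces\`aro averages on $\Z$. Call $\bfu$ \emph{generic} if it has only one Furstenberg system. In this case the conditional expectation in Theorem~\ref{tC}(i) is represented by an arithmetic function. Let $\|\bfv\|_B:=\limsup_N\frac1N\sum_{n\le N}|\bfv(n)|$.

\begin{Thx}\label{tD}
Let $\cf$ be a characteristic class and let $\bfu\colon\N\to\D$ be generic. Then $\bfu=\bfu_1+\bfu_2$, where both terms are bounded, $\bfu_1$ is a $\|\cdot\|_B$-limit of $\cf$-sequences, and $\bfu_2\perp\CC_\cf$. The terms are unique up to functions of seminorm zero.
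\end{Thx}

\paragraph{Methods}
When the Veech condition fails, we must construct a function $\bfv$ which correlates with $\bfu$, and control the measures visible from every point of its orbit closure along every subsequence. The construction in \cite{KKLR} concatenates orbit segments of a Hansel model \cite{Ha} (see also \cite{DW}). It controls the ergodic components of these measures, which is enough when $\cf=\fec$. We control the measures themselves, using three tools.
\begin{itemize}
\item A characteristic class is stable under passing to dominated invariant measures (Section~\ref{s:classes}).
\item Multiplication by an infinite product of almost invariant continuous cut-offs confines a process to a compact system in which each orbit closure sees only one ergodic component of the process (Section~\ref{s:damping}). This takes the place of Hansel models and works for every amenable group.
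\item We let $\bfv$ vanish outside sparse windows, placed so that all measures visible from the translates of $\bfv$ are dominated by one measure in $\cf$ (Section~\ref{s:proofs}).
\end{itemize}
Corollary~\ref{cB} and Theorem~\ref{tD} are proved in Section~\ref{s:arith}, and Proposition~\ref{p:example} in Section~\ref{s:example}.

\section{Characteristic classes}\label{s:classes}

In Sections~\ref{s:classes}--\ref{s:proofs}, the group $G$ and the averaging method $(m_N)$ are fixed. Since $G$ is infinite and $\eta_N(h)\to0$ for all $h$, we have $m_N(H)\to0$ for each finite $H\subset G$.

We regard the ergodic decomposition of $\nu$ as a probability $P_\nu$ on the space of ergodic measures. Thus $\nu\in\fec$ means that all members of some $P_\nu$-conull Borel set are in $\cf$. No measurability of $\cf$ is assumed.

\subsection{Derived classes and largest factors}

For $\fec$ and $G=\Z$, the following lemma is in \cite{KKLR}.

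\begin{Lemma}
If $\cf$ is characteristic, then so are $\fec$, $\fvis$ and $\finv$.
\end{Lemma}
\begin{proof}
Let $p$ be a factor map from $\nu$ to $\nu'$. The Borel map $\lambda\mapsto p_*\lambda$ is defined $P_\nu$-a.e. It sends $P_\nu$ to $P_{\nu'}$, by uniqueness of the ergodic decomposition. The image of a conull Borel set $E$ is analytic and conull, so it contains a conull Borel set $E'$. Each member of $E'$ is a factor of a member of $E$. By the Jankov--von Neumann selection theorem \cite[Theorem 18.1]{Ke}, each probability on $E'$ is the image of a probability on $E$. Hence each mixture of $E'$ is a factor of a mixture of $E$. So $\fec$ and $\finv$ are closed under factors and isomorphisms.

Let $\rho$ be a joining of $\nu_1,\nu_2,\dots$, and let $E_i$ be a $P_{\nu_i}$-conull Borel set. The ergodic measures whose $i$-th marginal lies in $E_i$ for every $i$ form a $P_\rho$-conull Borel set. Its members are joinings of members of the $E_i$, and its mixtures are joinings of mixtures of the $E_i$. So $\fec$ and $\finv$ are closed under joinings. Finally, $\fvis$ is an intersection of two characteristic classes.
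\end{proof}

The next fact is well known \cite{LPT,Ru}. We recall its proof, which works for any $G$.

\begin{Lemma}\label{l:sated}
Let $\rho$ be a joining of $(Z,\kappa)$ with a system $(X,\nu)\in\cf$. For $f\in L^\infty(\nu)$, the function $\E^\rho(f\mid Z)$ is $\ca_\cf(\kappa)$-measurable. Consequently, for $\xi\in L^\infty(\kappa)$,
\[
\Bigl|\int \xi\otimes f\,d\rho\Bigr|\le\|f\|_\infty\,\bigl\|\E^\kappa(\xi\mid\ca_\cf(\kappa))\bigr\|_1 .
\]
\end{Lemma}
\begin{proof}
Write $\rho=\int\delta_z\otimes\rho_z\,d\kappa(z)$. Under the invariant measure $\int\delta_z\otimes\rho_z^{\otimes\N}\,d\kappa(z)$, the law of large numbers gives $\E^\rho(f\mid Z)(z)=\lim_n\frac1n\sum_{i\le n}f(x_i)$ almost surely. So the factor generated by this function is isomorphic to a factor of a countable self-joining of $\nu$.
\end{proof}

\begin{Lemma}\label{l:visible}
If $(X,T)\in\CC_\cf$, then its ergodic measures are in $\cf$ and its visible measures are in $\fvis$. If $(X,T)\in\Cinv$, then its invariant measures are in $\finv$.
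\end{Lemma}
\begin{proof}
Let $\lambda$ be ergodic. By the mean ergodic theorem, $\ce_N(x)\to\lambda$ in $\lambda$-measure, hence almost everywhere along a subsequence. So $\lambda$ is visible, and the first assertion follows. For the second, take for $E$ the set of all ergodic measures of $(X,T)$.
\end{proof}

\subsection{Dominated measures}

A class is \emph{non-trivial} if it contains a system other than the one-point system. An \emph{identity} is a system on which $G$ acts trivially. For $G=\Z$, part (i) below is in \cite{KKLR}. The proof of (ii) is von Neumann's rejection sampling.

\begin{Lemma}\label{l:dom}
Let $\cf$ be a non-trivial characteristic class.
\begin{enumerate}[(i)]
\item All identities are in $\cf$.
\item Let $\mu,\nu_1,\nu_2$ be invariant probabilities for the same action. If $\nu_1,\nu_2\in\cf$ and $\mu\le C(\nu_1+\nu_2)$ for some constant $C$, then $\mu\in\cf$.
\end{enumerate}
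\end{Lemma}
\begin{proof}
(i) Take $\nu\in\cf$ which is not a point mass. Its diagonal and product self-joinings differ, so their average is not ergodic. The invariant $\sigma$-algebra of this average is a non-trivial identity in $\cf$. The countable power of that identity is non-atomic, so it has every identity as a factor.

(ii) The measure $\nu=(\nu_1+\nu_2)/2$ is a factor of the product of $\nu_1$, $\nu_2$ and a two-point identity. Hence $\nu\in\cf$. The density $r=d\mu/d\nu$ is invariant and at most $2C$. Let $G$ act trivially on $[0,1]$. Then $(\nu\otimes{\rm Leb})^{\otimes\N}\in\cf$. For a point $(x_i,t_i)_{i\ge1}$ of this system, let $\tau$ be the least $i$ with $2Ct_i<r(x_i)$. The function $\tau$ is invariant and almost surely finite. So $x_\tau$ is an equivariant function of the point, and its law is $r\nu=\mu$.
\end{proof}

\section{Damping lemma}\label{s:damping}

From now on $Z:=\D^G$. We denote by $\zero\in Z$ the zero function and by $X_{\bfv}$ the orbit closure of $\bfv\in Z$. We metrize the probabilities on $Z$ by $d(\mu,\mu')=\sum_i2^{-i}|\int\xi_i\,d\mu-\int\xi_i\,d\mu'|$, where $(\xi_i)$ is dense in the unit ball of $C(Z)$.

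For an invariant measure $\kappa$ on $Z$ and a Borel function $f\colon Z\to\D$, put
\[
J_f(z):=(f(S_gz))_{g\in G},\qquad\kappa_f:=(J_f)_*\kappa .
\]
The map $J_f\colon Z\to Z$ commutes with the shift and is continuous when $f$ is. If $f$ is $\ca_\cg(\kappa)$-measurable for a characteristic class $\cg$, then $\kappa_f\in\cg$. If $f_k\to f$ in $L^1(\kappa)$, then $J_{f_k}\to J_f$ in measure, and so $\kappa_{f_k}\to\kappa_f$.

\begin{Def}
A \emph{sequence of windows} is a sequence of functions $w_k\colon G\to[0,1]$ with finite, pairwise disjoint supports, such that $\sup_g|w_k(hg)-w_k(g)|\to0$ as $k\to\infty$, for each $h\in G$.
\end{Def}

This section is devoted to the following result.

\begin{Prop}\label{p:damping}
Let $\cf$ be a non-trivial characteristic class, $\kappa$ an invariant measure on $Z$, and $f\colon Z\to\D$ a Borel function with $\kappa_f\in\fec$. Let $0<\eps<1$. There exist a closed invariant set $Y\subset Z$, a Borel function $\tilde f\colon Z\to\D$ and continuous functions $f_k\colon Z\to\D$ with the following properties.
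\begin{enumerate}[(a)]
\item $\|f-\tilde f\|_1<\eps$, and $f_k\to\tilde f$ in $L^1(\kappa)$. The measure $\kappa_{\tilde f}$ is carried by $Y$ and is a factor of $\kappa_f$.
\item Every invariant measure on the orbit closure of a point of $Y$ is in $\cf$. If $\kappa_f\in\finv$, then every invariant measure on $Y$ is in $\cf$.
\item For every $\bfu\in Z$ and every sequence of windows $(w_k)$, the function
\begin{equation}\label{e:v}
\bfv(g):=\sum_kw_k(g)f_k(S_g\bfu)
\end{equation}
satisfies $X_{\bfv}\subset Y\cup\{S_g\bfv:g\in G\}$. Every invariant measure on $X_{\bfv}$ is carried by $Y$.
\end{enumerate}
\end{Prop}

\subsection{Almost invariant minorants}

Let $T$ be an action of $G$ on a set $X$. For $b\colon X\to[0,1]$ and a non-empty finite $F\subset G$, define
\[
b^F(x):=\frac1{|F|}\sum_{s\in F}\ \min_{t\in F}\,b(T_{t^{-1}s}x).
\]

\begin{Lemma}\label{l:smooth}
For all $x\in X$ and $h\in G$,
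\[
\min_{g\in F^{-1}F}b(T_gx)\le b^F(x)\le b(x),\qquad|b^F(T_hx)-b^F(x)|\le\frac{|Fh\triangle F|}{|F|}.
\]
\end{Lemma}
\begin{proof}
The first inequality is clear, and the second follows by taking $t=s$. Replacing $x$ by $T_hx$ amounts to summing over $s\in Fh$ instead of $s\in F$, which gives the third.
\end{proof}

We fix a two-sided F\o lner sequence $(F_j)$, unrelated to $(m_N)$. After passing to a subsequence, we may assume that, for each $g\in G$,
\begin{equation}\label{e:r}
r_k(g):=\sum_{j>k}\frac{|F_jg\triangle F_j|}{|F_j|}\longrightarrow0\quad\text{as }k\to\infty.
\end{equation}
For $x\in Z$ put $\Theta_j(x):=|F_j|^{-1}\sum_{s\in F_j}\delta_{S_sx}$.

\subsection{Proof of Proposition~\ref{p:damping}}

Write $\nu=\kappa_f$. Choose a $P_\nu$-conull Borel set $E$ of ergodic measures belonging to $\cf$. If $\nu\in\finv$, choose it so that all its mixtures are in $\cf$. By regularity, there is a compact set $K\subset E$ with $P_\nu(K)>1-\eps/2$.

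\subsubsection*{Step 1: the damping function}

Let $\nu_x$ be the ergodic component of $x$. The set $Z_K=\{x:\nu_x\in K\}$ is invariant, and $\nu(Z_K)>1-\eps/2$. Choose a decreasing sequence of positive numbers $\eps_j$ with $\sum_j2\eps_j|F_j|^2<\eps/2$. By the mean ergodic theorem, there are $n_1<n_2<\cdots$ such that
\[
\nu\bigl\{x:d(\Theta_{n_j}(x),\nu_x)>2^{-j-3}\bigr\}<\eps_j .
\]
Consider the continuous functions
\[
D_j(x):=d(\Theta_{n_j}(x),K)+d(\Theta_{n_j}(x),\Theta_{n_{j+1}}(x)).
\]
We have $D_j\le2^{-j-1}$ on $Z_K$, outside a set of measure at most $2\eps_j$. Take a continuous $b_j\colon Z\to[0,1]$ equal to $1$ on $\{D_j\le2^{-j-1}\}$ and to $0$ on $\{D_j\ge2^{-j}\}$. Set
\[
\psi_j:=b_j^{F_j},\qquad\phi_k:=\psi_1\cdots\psi_k,\qquad\phi=\phi_\infty:=\lim_{k\to\infty}\phi_k .
\]
For finite $k$, the function $\phi_k$ is continuous. By Lemma~\ref{l:smooth} and the invariance of $Z_K$, we have $\nu(Z_K\cap\{\psi_j<1\})\le2\eps_j|F_j|^2$. Hence
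\begin{equation}\label{e:phi}
\nu\{\phi=1\}>1-\eps .
\end{equation}
Since $\psi_j\le b_j$, we also have
\begin{equation}\label{e:Lambda}
\{\phi>0\}\subset\Lambda:=\{x:D_j(x)\le2^{-j}\text{ for all }j\}.
\end{equation}

\subsubsection*{Step 2: the space $Y$}

Let $\widehat Y$ be the set of pairs $(x,a)\in Z\times[0,1]^G$ for which there is $c\in[0,1]$ with
\begin{equation}\label{e:c}
a(g)=c\,\phi(S_gx)\quad\text{for all }g\in G.
\end{equation}
It is invariant under the shift acting on both coordinates. Although $\phi$ need not be continuous, we claim the following.

\medskip\noindent\textbf{Claim.} \emph{Let $x_i\to x$ in $Z$, let $c_i\in[0,1]$, and let $k_i\in\N\cup\{\infty\}$ tend to $\infty$. If $a(g)=\lim_ic_i\phi_{k_i}(S_gx_i)$ exists for each $g$, then $(x,a)\in\widehat Y$.}

\medskip
Fix a finite $k$. For large $i$ put $c_{i,k}:=c_i\prod_{k<j\le k_i}\psi_j(x_i)$. All factors lie in $[0,1]$, so Lemma~\ref{l:smooth} gives
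\[
\bigl|c_i\phi_{k_i}(S_gx_i)-c_{i,k}\,\phi_k(S_gx_i)\bigr|\le\sum_{j>k}|\psi_j(S_gx_i)-\psi_j(x_i)|\le r_k(g).
\]
Let $c^{(k)}$ be a limit point of $(c_{i,k})_i$. By continuity of $\phi_k$,
\[
|a(g)-c^{(k)}\phi_k(S_gx)|\le r_k(g)\quad\text{for all }g.
\]
By \eqref{e:r}, any limit point $c$ of $(c^{(k)})_k$ satisfies \eqref{e:c}. The Claim is proved.

Taking $k_i=\infty$ shows that $\widehat Y$ is compact. The map
\[
p\colon\widehat Y\to Z,\qquad p(x,a)(g):=a(g)x(g),
\]
is continuous and equivariant. So $Y:=p(\widehat Y)$ is compact and invariant, and it contains $\zero$.

\subsubsection*{Step 3: proof of (b)}

Put $\theta(x):=\lim_j\Theta_{n_j}(x)$ wherever the limit exists. Since $(F_j)$ is a right F\o lner sequence, the domain of $\theta$ is invariant and $\theta\circ S_g=\theta$. On $\Lambda$ the convergence is uniform, so $\theta|_\Lambda$ is continuous. Its values lie in $K$.

Consider the invariant set $U:=\{(x,a)\in\widehat Y:a\ne0\}$. It is covered by the relatively open sets $\{a(g)>0\}$, $g\in G$. On such a set, \eqref{e:Lambda} and \eqref{e:c} give
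\[
S_gx\in\Lambda,\qquad\theta(x)=\theta|_\Lambda(S_gx),\qquad c=a(g)/\phi(S_gx).
\]
Therefore $(x,a)\mapsto\theta(x)$ is a \emph{continuous invariant} map from $U$ to $K$. Moreover, $c$ is a well-defined invariant Borel function on $U$.

Let $\hat\mu$ be an invariant probability on $U$, with first marginal $\sigma$. The injective map $(x,a)\mapsto(x,c)$ identifies $\hat\mu$ with a joining of $\sigma$ and an identity. By Lemma~\ref{l:dom}(i),
\begin{equation}\label{e:imp}
\sigma\in\cf\ \Longrightarrow\ \hat\mu\in\cf .
\end{equation}
By invariance, $\sigma=\int\Theta_{n_j}(x)\,d\sigma(x)$ for every $j$. Letting $j\to\infty$, we obtain
\begin{equation}\label{e:mix}
\sigma=\int\theta(x)\,d\sigma(x).
\end{equation}

Now let $\mu$ be an invariant measure on the orbit closure of $y=p(\hat y)$, where $\hat y\in\widehat Y$. We may assume $\mu\ne\delta_{\zero}$, so that $\hat y\in U$. By amenability, $\mu$ is the image of an invariant measure on the orbit closure of $\hat y$. Let $\hat\mu$ be the normalized restriction of that measure to $U$. Since $p=\zero$ outside $U$, the measure $\mu$ is a convex combination of $\delta_{\zero}$ and $p_*\hat\mu$. Being continuous and invariant on $U$, the map $\theta$ is constant on the intersection of $U$ with the orbit closure of $\hat y$. So \eqref{e:mix} gives $\sigma\in K$. By \eqref{e:imp} and Lemma~\ref{l:dom}(ii), $\mu\in\cf$.

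If $\mu$ is an arbitrary invariant measure on $Y$, we lift it to $\widehat Y$ and argue in the same way. This time \eqref{e:mix} shows that $\sigma$ is a mixture of $K$. It belongs to $\cf$ when $\nu\in\finv$.

\subsubsection*{Step 4: proof of (a) and (c)}

For each $k$, choose a continuous $f'_k\colon Z\to\D$ so close to $f$ in $L^1(\kappa)$ that
\[
\|f_k'-f\|_1<1/k,\qquad\|\phi_k\circ J_{f_k'}-\phi_k\circ J_f\|_1<1/k .
\]
This is possible because $\phi_k$ is continuous. Define
\[
f_k:=f'_k\cdot(\phi_k\circ J_{f'_k}),\qquad\tilde f:=f\cdot(\phi\circ J_f).
\]
Then $f_k$ is continuous and $f_k\to\tilde f$ in $L^1(\kappa)$. By \eqref{e:phi}, $\|f-\tilde f\|_1<\eps$. With $x=J_f(z)$ we have $J_{\tilde f}(z)=p\bigl(x,(\phi(S_gx))_g\bigr)$. This proves (a).

For (c), let $Y'$ be the set of limits $y=\lim_iS_{g_i}\bfv$ with pairwise distinct $g_i$. It is invariant and contains every point of $X_{\bfv}$ outside the orbit of $\bfv$. If that orbit is finite, it is contained in $Y'$ too. If it is infinite, it is null for every invariant probability. So it suffices to show that $Y'\subset Y$.

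Let $y=\lim_iS_{g_i}\bfv\in Y'\setminus\{\zero\}$. After a translation, we may assume $y(1_G)\ne0$. Since $\bfv(g_i)\to y(1_G)$, for large $i$ there is $k_i$ with
\[
c_i:=w_{k_i}(g_i)\ge|y(1_G)|/2 .
\]
The supports are finite, so $k_i\to\infty$. Fix $h\in G$. Then $w_{k_i}(hg_i)=c_i+o(1)$ is positive for large $i$, so all other windows vanish at $hg_i$. With $x_i:=J_{f'_{k_i}}(S_{g_i}\bfu)$, we get
\[
(S_{g_i}\bfv)(h)=\bfv(hg_i)=c_i\,\phi_{k_i}(S_hx_i)\,x_i(h)+o(1).
\]
Pass to a subsequence along which $x_i$ and all the numbers $c_i\phi_{k_i}(S_hx_i)$ converge. The Claim gives $y\in p(\widehat Y)=Y$. \qed

\section{Proofs of main theorems}\label{s:proofs}

Proposition~\ref{p:damping} deals with all points of $X_{\bfv}$ except the translates of $\bfv$. To deal with these, we must place the windows suitably. For Ces\`aro averages, think of windows inside $(\eps N,N]$. An interval $[1,n]$ either misses such a window, or gives each of its points at most $1/\eps$ times the weight it has in $[1,N]$. We first extend this observation to monotone methods.

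\subsection{Placing the windows}

For a monotone method, write $W_n:=\sum_{g\in\Phi_n}\omega(g)$. This sequence is non-decreasing. It tends to infinity because $m_n(\Phi_1)\to0$.

\begin{Lemma}\label{l:windows}
Let $(m_N)$ be monotone and let $\eps>0$. There are sets $A_N\subset\Phi_N$ and positive constants $\gamma_g,C_g$ $(g\in G)$ such that:
\begin{enumerate}[(i)]
\item $m_N(A_N)\ge1-\eps$ for each $N$;
\item $m_N\{a\in A_N:ha\notin A_N\}\to0$ for each $h\in G$;
\item if $s\in\Phi_n$ and $sg\in A_N$, then $W_n>\gamma_gW_N$ and $m_n(s)\le C_g\,m_N(sg)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Choose $\gamma_g>0$ with $\sum_g\gamma_gL_g<\eps$. Put $\Phi_0=\emptyset$, $W_0=0$ and $\eta_0=0$. Let $n(N,g)$ be the largest $n\ge0$ with $W_n\le\gamma_gW_N$. For fixed $g$, it tends to infinity with $N$. Define
\[
A_N:=\Phi_N\setminus\bigcup_{g\in G}\Phi_{n(N,g)}\,g .
\]
We have $m_N(\Phi_{n(N,g)}g)\le L_g\gamma_g$, which gives (i).

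Suppose $s\in\Phi_n$ and $sg\in A_N$. Then $s\notin\Phi_{n(N,g)}$, so $n>n(N,g)$ and $W_n>\gamma_gW_N$. As $\omega(s)\le L_{g^{-1}}\omega(sg)$, we get (iii) with $C_g=L_{g^{-1}}/\gamma_g$.

Let $R_N$ be the set in (ii). Each element of $hR_N\cap\Phi_N$ has the form $sg$, where $s\in\Phi_{n(N,g)}$ and $h^{-1}s\notin\Phi_{n(N,g)}$. For every $n$, the set $\{s\in\Phi_n:h^{-1}s\notin\Phi_n\}$ has $\omega$-weight at most $W_n\eta_n(h^{-1})$. Hence
\[
m_N(R_N)\le\eta_N(h)+m_N(hR_N)\le\eta_N(h)+\sum_gL_g\gamma_g\,\eta_{n(N,g)}(h^{-1}).
\]
Since $\eta_n\le2$, the right-hand side tends to $0$ by dominated convergence.
\end{proof}

\subsection{Construction of a correlating function}

\begin{Prop}\label{p:real}
Let $\cf$ be a non-trivial characteristic class, $\bfu\in Z$ and $\kappa\in V(\bfu)$. Let $f\colon Z\to\D$ be Borel and let $0<\eps<1$. Assume one of the following:
\begin{enumerate}[(1)]
\item $(m_N)$ is monotone and $\kappa_f\in\fvis$;
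\item $\kappa_f\in\finv$.
\end{enumerate}
Then there are $\bfv\in Z$ and $N_1<N_2<\cdots$ such that
\begin{equation}\label{e:corr}
\limsup_{k\to\infty}\Bigl|\sum_gm_{N_k}(g)\bfu(g)\bfv(g)-\int\pi_0f\,d\kappa\Bigr|\le3\eps,
\end{equation}
and $(X_{\bfv},S)$ belongs to $\CC_\cf$ in case (1) and to $\Cinv$ in case (2).
\end{Prop}

\begin{proof}
Take $Y$, $\tilde f$ and $(f_k)$ from Proposition~\ref{p:damping}. In case (1), take the sets $A_N$ from Lemma~\ref{l:windows}. In case (2), let $A_N$ be the support of $m_N$; properties (i) and (ii) of that lemma still hold. Fix finite sets $Q_1\subset Q_2\subset\cdots$ which contain $1_G$ and have union $G$.

\medskip\noindent\emph{Choice of the windows.}
Suppose $N_1,\dots,N_{k-1}$ have been chosen, and let $H_k:=\bigcup_{l<k}A_{N_l}$. By Lemma~\ref{l:windows}(ii) and the finiteness of $H_k$,
\[
m_N\bigl\{a\in A_N:F_k^{-1}F_kQ_k\,a\not\subset A_N\setminus H_k\bigr\}\longrightarrow0\quad\text{as }N\to\infty .
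\]
We choose $N=N_k>N_{k-1}$ so that this quantity is less than $1/k$ and
\begin{equation}\label{e:choice}
\Bigl|\int\pi_0f_k\,d\ce_{N_k}(\bfu)-\int\pi_0f_k\,d\kappa\Bigr|<\frac1k,\qquad
d\bigl((J_{f_k})_*\ce_{N_k}(\bfu),\kappa_{f_k}\bigr)<\frac1k .
\end{equation}
This is possible because $\kappa\in V(\bfu)$ and $f_k$ is continuous. In case (1) we also require, for $k\ge2$,
\begin{equation}\label{e:sparse}
W_{N_k}\ge k\,W_{N_{k-1}}.
\end{equation}

Let $G$ act on itself by left translation, and set $w_k:=(\mathbf 1_{A_{N_k}\setminus H_k})^{F_k}$. By Lemma~\ref{l:smooth}, $w_k$ is supported in $A_{N_k}\setminus H_k$, and $(w_k)$ is a sequence of windows. By the same lemma, the set $A'_k:=\{a:w_k=1\text{ on }Q_ka\}\subset A_{N_k}$ satisfies
\begin{equation}\label{e:core}
m_{N_k}(A_{N_k}\setminus A'_k)<1/k .
\end{equation}
Define $\bfv$ by \eqref{e:v}. Then
\begin{equation}\label{e:agree}
S_a\bfv\ \text{ and }\ J_{f_k}(S_a\bfu)\ \text{ agree on }Q_k\text{ whenever }a\in A'_k .
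\end{equation}
In particular, $\bfv(a)=f_k(S_a\bfu)$ outside a set of $m_{N_k}$-measure at most $\eps+1/k$. Together with \eqref{e:choice} and Proposition~\ref{p:damping}(a), this gives \eqref{e:corr}.

In case (2), parts (b) and (c) of Proposition~\ref{p:damping} show that $(X_{\bfv},S)\in\Cinv$. In case (1), they show that the measures visible from points of $X_{\bfv}$ outside the orbit of $\bfv$ are in $\cf$.

\medskip\noindent\emph{Measures visible from the orbit of $\bfv$ in case (1).}
Fix $g\in G$ and $\mu\in V(S_g\bfv)$. We will prove that
\begin{equation}\label{e:domination}
\mu\le2C_g\,\kappa_{\tilde f}+\delta_{\zero}.
\end{equation}
Since $\kappa_{\tilde f}$ is a factor of $\kappa_f\in\cf$, Lemma~\ref{l:dom}(ii) will then give $\mu\in\cf$.

Let $\chi=|\pi_0|\,\xi$, where $\xi\colon Z\to[0,1]$ is continuous and depends on finitely many coordinates. Put $\Sigma_l:=\sum_{a\in A_{N_l}}m_{N_l}(a)\chi(S_a\bfv)$. For large $l$, \eqref{e:core} and \eqref{e:agree} give $\Sigma_l\le\int\chi\circ J_{f_l}\,d\ce_{N_l}(\bfu)+1/l$. By \eqref{e:choice} and the convergence $\kappa_{f_l}\to\kappa_{\tilde f}$,
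\begin{equation}\label{e:Sigma}
\limsup_{l\to\infty}\Sigma_l\le\int\chi\,d\kappa_{\tilde f}.
\end{equation}

Let $n$ be large, and define $k$ by $N_{k-1}<n\le N_k$. In the sum
\[
\int\chi\,d\ce_n(S_g\bfv)=\sum_{s\in\Phi_n}m_n(s)\,\chi(S_{sg}\bfv),
\]
a term can be non-zero only if $\bfv(sg)\ne0$, hence only if $sg\in A_{N_l}$ for some $l$. There are three ranges of $l$.
\begin{itemize}
\item Let $l>k$. By \eqref{e:sparse}, $W_n\le W_{N_l}/l\le\gamma_gW_{N_l}$ as soon as $k\ge1/\gamma_g$. By Lemma~\ref{l:windows}(iii), there are no such terms.
\item Let $l\le k-2$. Then $s\in\Phi_{N_{k-2}}g^{-1}$. All these terms together contribute at most $L_{g^{-1}}W_{N_{k-2}}/W_{N_{k-1}}\le L_{g^{-1}}/(k-1)$.
\item Let $l\in\{k-1,k\}$. By Lemma~\ref{l:windows}(iii), these terms contribute at most $C_g(\Sigma_{k-1}+\Sigma_k)$.
\end{itemize}
By \eqref{e:Sigma}, it follows that $\int\chi\,d\mu\le2C_g\int\chi\,d\kappa_{\tilde f}$. As $\xi$ is arbitrary, the inequality of measures $\mu\le2C_g\kappa_{\tilde f}$ holds on the set $\{\pi_0\neq0\}$. Both measures are invariant, so it holds on every translate of this set. These translates cover $Z\setminus\{\zero\}$, which proves \eqref{e:domination}.
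\end{proof}

\subsection{Proof of Theorems~\ref{tA} and~\ref{tC}}

Let $(\CC,\cg)$ stand for $(\CC_\cf,\fvis)$ in part (i) of Theorem~\ref{tC}, and for $(\Cinv,\finv)$ in part (ii). For $\kappa\in V(\bfu)$ write $\zeta_\kappa:=\E^\kappa(\pi_0\mid\ca_\cg(\kappa))$.

Let $(X,T)\in\CC$, let $x\in X$, and let $f\colon X\to\D$ be continuous. By compactness, each limit point of $\sum_gm_N(g)f(T_gx)\bfu(g)$ equals $\int\pi_0\otimes f\,d\rho$, where $\rho$ is a joining of some $\kappa\in V(\bfu)$ with some $\nu\in V(x)$. By Lemma~\ref{l:visible}, $\nu\in\cg$. By Lemma~\ref{l:sated}, the integral has modulus at most $\|\zeta_\kappa\|_1$. Thus $\cor(\bfu,\CC)\le\sup_\kappa\|\zeta_\kappa\|_1$.

Conversely, fix $\kappa\in V(\bfu)$. If $\cf$ is trivial, then $\zeta_\kappa=\int\pi_0\,d\kappa$, and the one-point system shows that $\cor(\bfu,\CC)\ge\|\zeta_\kappa\|_1$. Otherwise, let $f:=\overline{\zeta_\kappa}/|\zeta_\kappa|$ where $\zeta_\kappa\ne0$, and $f:=0$ elsewhere. Then $\kappa_f\in\cg$ and $\int\pi_0f\,d\kappa=\|\zeta_\kappa\|_1$. Take $\bfv$ from Proposition~\ref{p:real}. Since $(X_{\bfv},S)\in\CC$ and $\bfv(g)=\pi_0(S_g\bfv)$, we obtain $\cor(\bfu,\CC)\ge\|\zeta_\kappa\|_1-3\eps$. Letting $\eps\to0$ proves Theorem~\ref{tC}.

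Orthogonality to $\CC_\cf$ means that $\cor(\bfu,\CC_\cf)=0$. So Theorem~\ref{tA} follows from Theorem~\ref{tC}(i) for Ces\`aro averages. \qed

\section{Consequences for arithmetic functions}\label{s:arith}

In this section $G=\Z$ and we use Ces\`aro averages. The shift on $\D^\Z$ has the specification property, so each of its invariant measures has a generic point \cite{Si}.

\subsection{Veech conditions and strong MOMO. Proof of Corollary~\ref{cB}}

\begin{Lemma}\label{l:distinct}
Let $\cg$ and $\ch$ be characteristic classes with $\cg\not\subset\ch$. Then some $\bfu$ satisfies the Veech condition for $\ch$ but not for $\cg$.
\end{Lemma}
\begin{proof}
Take $(X,\nu,T)\in\cg\setminus\ch$. Since $\ca_\ch(\nu)$ is a proper factor, there is a non-zero $\xi\in L^\infty(\nu)$ with $|\xi|\le1$ and $\E^\nu(\xi\mid\ca_\ch(\nu))=0$. Let $\kappa$ be the law of $(\xi\circ T^n)_{n\in\Z}$, and let $\bfu$ be generic for $\kappa$. As $\kappa\in\cg$, we have $\E^\kappa(\pi_0\mid\ca_\cg(\kappa))=\pi_0\ne0$. The preimage of $\ca_\ch(\kappa)$ in $X$ is contained in $\ca_\ch(\nu)$, so $\E^\kappa(\pi_0\mid\ca_\ch(\kappa))=0$.
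\end{proof}

Part (i) of Corollary~\ref{cB} follows from this lemma and Theorem~\ref{tA}. The second sentence of (ii) follows from the first in the same way. For the first sentence we use two results of \cite{KKLR}.
\begin{itemize}
\item If $\bfu\perp\CC_{\fec}$, then every system in $\CC_{\fec}$ has the strong $\bfu$-MOMO property \cite[Section 2.3.3]{KKLR}.
\item Let $\rho$ be a joining of $\kappa\in V(\bfu)$ with an invariant measure of a topological system $Y$. Then there is a sequence $(y_n)\subset Y$, made of orbit segments whose lengths tend to infinity, such that $\frac1N\sum_{n\le N}\delta_{(S^n\bfu,y_n)}\to\rho$ along a subsequence \cite[Proposition 3.1]{KKLR}.
\end{itemize}

If $\bfu$ satisfies the Veech condition for $\fec$, then $\bfu\perp\CC_{\fec}$. Since $\CC_\cf\subset\CC_{\fec}$, the first result gives the strong $\bfu$-MOMO property throughout $\CC_\cf$.

For the converse we follow the proof of Theorem~\ref{t:old}, using a model which lies in $\CC_\cf$. Let $\kappa\in V(\bfu)$, and let $f\colon Z\to\D$ be $\ca_{\fec}(\kappa)$-measurable. If $\cf$ is non-trivial, take $Y$ and $\tilde f$ from Proposition~\ref{p:damping}. If $\cf$ is trivial, then $f$ is invariant; take $\tilde f=f$ and let $Y$ be the set of constant sequences. In both cases $(Y,S)\in\CC_\cf$, so it has the strong $\bfu$-MOMO property.

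Apply the second result to the graph joining of $J_{\tilde f}$. After subdividing the orbit segments, we may assume that their endpoints satisfy $b_{k+1}/b_k\to1$ as well as $b_{k+1}-b_k\to\infty$. The strong $\bfu$-MOMO property then gives $\frac1N\sum_{n\le N}\bfu(n)\pi_0(y_n)\to0$. Hence $\int\pi_0\tilde f\,d\kappa=0$, and so $|\int\pi_0f\,d\kappa|\le\eps$. Since $\eps$, $f$ and $\kappa$ are arbitrary, $\bfu$ satisfies the Veech condition for $\fec$. \qed

\subsection{Generic functions. Proof of Theorem~\ref{tD}}

Let $\bfu$ be generic for $\kappa$. The next lemma adapts the classical proof that the Besicovitch seminorm is complete.

\begin{Lemma}\label{l:besi}
Let $f_k\colon Z\to\D$ be continuous, with $f_k\to f$ in $L^1(\kappa)$. There is a sequence of windows for which the function $\bfv$ in \eqref{e:v} satisfies
\[
\|\bfv-J_{f_j}(\bfu)\|_B\le2\|f-f_j\|_1\quad\text{for all }j.
\]
Moreover, $\bfv$ is generic for $\kappa_f$, and $(\bfu-\bfv)/2$ is generic for $\kappa_{(\pi_0-f)/2}$.
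\end{Lemma}
\begin{proof}
Put $N_0=1$. Choose $N_k>k^2N_{k-1}$ such that, for all $N\ge N_k$ and $i,j\le k$,
\[
\frac1N\sum_{n\le N}|f_i-f_j|(S^n\bfu)\le\|f_i-f_j\|_1+\frac1k .
\]
Set $w_k(n):=\min\bigl\{1,\ \frac1k\operatorname{dist}(n,\Z\setminus(N_k,N_{k+1}])\bigr\}$. Let $N_k<N\le N_{k+1}$. For all but $N_{k-1}+4k=o(N)$ of the integers $n\in[1,N]$, the value $\bfv(n)$ is $f_{k-1}(S^n\bfu)$ or $f_k(S^n\bfu)$. So, for fixed $j$,
\[
\frac1N\sum_{n\le N}|\bfv(n)-f_j(S^n\bfu)|\le\|f_{k-1}-f_j\|_1+\|f_k-f_j\|_1+o(1),
\]
which gives the inequality. The points $J_{f_j}(\bfu)$ are generic for $\kappa_{f_j}$, they converge to $\bfv$ in $\|\cdot\|_B$, and $\kappa_{f_j}\to\kappa_f$. Hence $\bfv$ is generic for $\kappa_f$. The same argument applies to the functions $(\pi_0-f_j)/2$.
\end{proof}

If $\cf$ is trivial, let $\bfu_1$ be the mean value of $\bfu$. Otherwise put $f:=\E^\kappa(\pi_0\mid\ca_{\fvis}(\kappa))$. Apply Lemma~\ref{l:besi} to any continuous functions $f_k^\circ\colon Z\to\D$ converging to $f$, and call the resulting function $\bfu_1$. Then $(\bfu-\bfu_1)/2$ is generic for $\kappa_{(\pi_0-f)/2}$. Since $\E^\kappa(\pi_0-f\mid\ca_{\fvis}(\kappa))=0$, it satisfies the Veech condition for $\fvis$, as in the proof of Lemma~\ref{l:distinct}. By Theorem~\ref{tA}, $\bfu_2:=\bfu-\bfu_1$ is orthogonal to $\CC_\cf$.

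Given $\eps$, take $\tilde f$ and $(f_k)$ from Proposition~\ref{p:damping}, and apply Lemma~\ref{l:besi} to $(f_k)$. The resulting $\bfv$ and all its translates are generic for $\kappa_{\tilde f}\in\cf$. By parts (b) and (c) of that proposition, $(X_{\bfv},S)\in\CC_\cf$. So $\bfv$ is an $\cf$-sequence. For each $j$,
\[
\|\bfu_1-\bfv\|_B\le2\|f-f_j^\circ\|_1+\|f_j^\circ-f_j\|_1+2\|f_j-\tilde f\|_1 .
\]
Letting $j\to\infty$ gives $\|\bfu_1-\bfv\|_B\le\|f-\tilde f\|_1<\eps$.

If $\bfu=\bfu_1'+\bfu_2'$ is another such decomposition, then $\bfu_1-\bfu_1'=\bfu_2'-\bfu_2$ is bounded and orthogonal to $\CC_\cf$. By approximation, its products with $\overline{\bfu_1}$ and with $\overline{\bfu_1'}$ have mean zero. So $|\bfu_1-\bfu_1'|^2$ has mean zero. \qed

\section{Sharpness. Proof of Proposition~\ref{p:example}}\label{s:example}

The example is a variant of the one used in \cite{KKLR} to separate rigidity of a system from rigidity of its ergodic components.

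Let $q_n=2^{n^2}$. Let $\cf$ be the class of automorphisms $T$ for which $\{\xi\circ T^{q_n}:n\ge1\}$ is relatively compact in $L^2$ for every $\xi\in L^2$. In any system, the functions $\xi$ with this property form a closed invariant subspace, whose bounded members are closed under products and conjugation. So $\cf$ is characteristic. It contains all systems with discrete spectrum.

If $\alpha=\sum_nd_n/(2q_n)$ with digits $d_n\in\{0,1\}$, then, uniformly in the digits,
\begin{equation}\label{e:digits}
e^{2\pi iq_n\alpha}=(-1)^{d_n}+o(1)\quad\text{as }n\to\infty .
\end{equation}
Split $\N$ into consecutive blocks $I_1,I_2,\dots$ with $|I_k|=k$. Let $\PP$ be the product of the uniform measures on the compact space $\Omega=\prod_kI_k$. For $t\in\Omega$, let $\kappa_t$ be the law of
\[
\bigl(e^{2\pi i(y+n\alpha)}\bigr)_{n\in\Z},\qquad\alpha=\sum_k\frac{\beta_k}{2q_{t_k}},
\]
where $y$ is uniform on $[0,1]$, the $\beta_k$ are uniform on $\{0,1\}$, and all are independent. The map $t\mapsto\kappa_t$ is continuous. Put $\kappa:=\int\kappa_t\,d\PP(t)$.

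Under $\kappa$, the digit $d_n$ with $n\in I_k$ equals $1$ with probability $1/(2k)$. By \eqref{e:digits}, $\pi_0\circ S^{q_n}\to\pi_0$ in $L^2(\kappa)$, so $\kappa\in\cf$. The ergodic components of $\kappa$ are rotations. Hence
\begin{equation}\label{e:ex1}
\kappa\in\fvis,\qquad\E^\kappa(\pi_0\mid\ca_{\fvis}(\kappa))=\pi_0\ne0 .
\end{equation}
Under $\kappa_t$, on the other hand, $\pi_0\circ S^{q_{t_k}}=(-1)^{\beta_k}\pi_0+o(1)$ tends weakly to zero. For $\xi\in L^2(\ca_\cf(\kappa_t))$, relative compactness gives
\[
\langle\pi_0,\xi\rangle=\langle\pi_0\circ S^{q_{t_k}},\xi\circ S^{q_{t_k}}\rangle\longrightarrow0 .
\]
Thus
\begin{equation}\label{e:ex2}
\E^{\kappa_t}(\pi_0\mid\ca_\cf(\kappa_t))=0\quad\text{for every }t\in\Omega .
\end{equation}

\paragraph{Proof of (i)}
Let $\bfu$ be generic for $\kappa$. By \eqref{e:ex1} and Theorem~\ref{tA}, it is not orthogonal to $\CC_\cf$. Let $(X,T)\in\Cinv$, and let $\rho$ be a joining of $\kappa$ with an invariant measure on $X$. Form the relatively independent joining, over $\kappa$, of $\rho$ and $\int\delta_t\otimes\kappa_t\,d\PP(t)$. Disintegrating over the invariant coordinate $t$, we obtain $\rho=\int\rho_t\,d\PP(t)$. Here $\rho_t$ joins $\kappa_t$ with an invariant measure on $X$, which is in $\cf$. By \eqref{e:ex2} and Lemma~\ref{l:sated}, $\int\pi_0\otimes f\,d\rho=0$ for all $f\in C(X)$. So $\bfu\perp\Cinv$.

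\paragraph{Proof of (ii)}
Let $\Omega_j\subset\Omega$ contain one point from each cylinder given by the first $j$ coordinates. Take disjoint intervals $B_j\subset\N$, each divided into intervals $B_{j,t}$ $(t\in\Omega_j)$ of a common length $\ell_j\ge j$. On $B_{j,t}$, let $\bfu$ copy the first $\ell_j$ terms of a point generic for $\kappa_t$. Elsewhere let $\bfu=0$. We take $\ell_j$ so large that the empirical measure of $\bfu$ over each $B_{j,t}$ is within $1/j$ of $\kappa_t$. List all the intervals $B_j$ and $B_{j,t}$ in one F\o lner sequence.

The empirical measures of $\bfu$ over $B_j$ converge to $\kappa$. By \eqref{e:ex1}, the Veech condition for $\fvis$ fails.

Suppose that, for some $(X,T)\in\CC_\cf$, $f\in C(X)$ and $x\in X$, the averages of $f(T^nx)\bfu(n)$ do not tend to zero. The average over $B_j$ is the mean of the averages over the $B_{j,t}$. So the averages stay away from zero along some sequence $B_{j_i,t^{(i)}}$ with $j_i\to\infty$. We may assume that $t^{(i)}\to t$ and that the empirical measures of $(\bfu,x)$ along this sequence converge to some $\rho$. Then $\rho$ joins $\kappa_t$ with a visible measure of $(X,T)$, and $\int\pi_0\otimes f\,d\rho\ne0$. This contradicts \eqref{e:ex2} and Lemma~\ref{l:sated}. Hence $\bfu\perp\CC_\cf$. \qed

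\begin{thebibliography}{99}

\bibitem{ADKL} J. Aaronson, A. I. Danilenko, J. Ku\l aga-Przymus, M. Lema\'nczyk, \emph{Unveiling universality, enclosedness, and orthogonality in dynamics}, with an appendix by T. Austin, arXiv:2604.21392.

\bibitem{AKLR} E. H. El Abdalaoui, J. Ku\l aga-Przymus, M. Lema\'nczyk, T. de la Rue, \emph{M\"obius disjointness for models of an ergodic system and beyond}, Israel J. Math. 228 (2018); arXiv:1704.03506.

\bibitem{DW} T. Downarowicz, B. Weiss, \emph{Pure strictly uniform models of non-ergodic measure automorphisms}, Discrete Contin. Dyn. Syst. 42 (2022).

\bibitem{GLR} M. G\'orska, M. Lema\'nczyk, T. de la Rue, \emph{On orthogonality to uniquely ergodic systems}, arXiv:2404.07907.

\bibitem{Ha} G. Hansel, \emph{Strict uniformity in ergodic theory}, Math. Z. 135 (1974).

\bibitem{KKLR} A. Kanigowski, J. Ku\l aga-Przymus, M. Lema\'nczyk, T. de la Rue, \emph{On arithmetic functions orthogonal to deterministic sequences}, arXiv:2105.11737.

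\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KL} D. Kerr, H. Li, \emph{Ergodic Theory: Independence and Dichotomies}, Springer, 2016.

\bibitem{LPT} M. Lema\'nczyk, F. Parreau, J.-P. Thouvenot, \emph{Gaussian automorphisms whose ergodic self-joinings are Gaussian}, Fund. Math. 164 (2000).

\bibitem{Ru} T. de la Rue, \emph{Notes on Austin's multiple ergodic theorem}, preprint, 2009.

\bibitem{Sa} P. Sarnak, \emph{Three lectures on the M\"obius function, randomness and dynamics}, lecture notes, Institute for Advanced Study.

\bibitem{Si} K. Sigmund, \emph{On dynamical systems with the specification property}, Trans. Amer. Math. Soc. 190 (1974).

\bibitem{Ve} W. A. Veech, \emph{M\"obius dynamics}, lecture notes, 2016.

\end{thebibliography}

\end{document}
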